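\documentclass[11pt]{article}

\usepackage[ruled, vlined, linesnumbered]{algorithm2e}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\eps}{\epsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\head}[1]{\par\vspace{2mm}\noindent{\bf #1\ }}

\begin{document}

\title{A Short Proof for Frequency Moments in Noisy Streams\\ under Mismatch Ambiguity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu and Zhang proved that one pass over a noisy stream of $m$ items, with
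$O(\eps^{-2}m^{1-1/p})$ words of space, suffices to estimate the frequency moment $F_p$ of the
hidden ground truth within relative error $\eps+O(\eta_p)$. Here $\eta_p$ is the mismatch
ambiguity, which they assume to be at most $\frac{1}{3(p!)}$. We give a half-page proof of this
theorem that needs no assumption on $\eta_p$. It rests on two observations:
\begin{itemize}
  \item[--] The classical sampling estimator of Alon, Matias, and Szegedy already has this
  guarantee, once its equality test is replaced by the similarity test.
  \item[--] When the estimator is run on the noisy stream and on the ground truth with the same
  sampled positions, the outputs differ by at most $p\,\eta_pF_p$ in expectation. So only the
  noiseless run needs a variance bound.
\end{itemize}
The same argument gives their two-round upper bound in the coordinator model.
\end{abstract}

\section{Introduction}
\label{sec:intro}

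Large datasets often record one object in many forms: a query is rephrased, or an image is
compressed again. A similarity test can recognize such copies, but it makes mistakes, and its
answers need not be transitive. An algorithm with little memory cannot repair these mistakes before
it computes a statistic.

Liu and Zhang~\cite{LZ26} showed that frequency moments can nevertheless be estimated in one pass
and sublinear space, with an error governed by the mistakes of the test. For this they designed a
sampler for the cliques of the similarity graph. The message of this paper is that the textbook
sampler of Alon, Matias, and Szegedy (AMS)~\cite{AMS99} suffices, and that its analysis is the
noiseless one together with one counting inequality and Markov's inequality.

\head{The Framework.}
We use the model of~\cite{LZ26}. The algorithm reads items $\sigma=(\sigma_1,\dots,\sigma_m)$ in
order. Item $\sigma_i$ is a noisy copy of a hidden element $\tau_i$, and
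$\tau=(\tau_1,\dots,\tau_m)$ is the \emph{ground truth}. An oracle evaluates a reflexive and
symmetric relation $\sim$ on the items held in memory. Nothing is assumed about the noise. For
$i\in[m]=\{1,\dots,m\}$, put
\[
  B_i^\sigma=\{j\in[m]\mid \sigma_j\sim\sigma_i\}
  \qquad\text{and}\qquad
  B_i^\tau=\{j\in[m]\mid \tau_j=\tau_i\}.
\]
Both sets contain $i$. They are the neighborhoods of $i$ in two graphs $G^\sigma$ and $G^\tau$ on
$[m]$, each with a loop at every node.

\begin{definition}[Frequency Moments]
If each element $u$ occurs $f_u$ times in $\tau$, then $F_p=\sum_u f_u^p$.
\end{definition}

\begin{definition}[$F_p$-mismatch-ambiguity~\cite{LZ26}]
For $p\ge1$, let
\[
  \Delta_i=\abs{B_i^\sigma\cup B_i^\tau}^{p-1}-\abs{B_i^\sigma\cap B_i^\tau}^{p-1}
  \qquad\text{and}\qquad
  \eta_p=\frac1{F_p}\sum_{i\in[m]}\Delta_i .
\]
\end{definition}

\head{Preliminaries.}
As in~\cite{LZ26}, $p$ is a constant, the length $m$ is given, and a word holds an item or a
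counter. We take $\eps\in(0,1)$. A random variable $X$ is an
\emph{$(\alpha,\delta)$-approximation} of $F_p$ if $\abs{X-F_p}\le\alpha F_p$ with probability at
least $1-\delta$. The only probabilistic tools we use are the inequalities of Markov and Chebyshev.

\head{Our Results.}
The main theorem of~\cite{LZ26} (Theorem~2.1 there) gives, for each positive integer $p$, a one-pass
$(\eps+O(\eta_p),0.01)$-approximation of $F_p$ in $O(\eps^{-2}m^{1-1/p})$ words, provided that
$\eta_p\le\frac1{3(p!)}$. Our contribution is the following.
\begin{itemize}
  \item A short proof of this guarantee, by a simpler algorithm and for every value of $\eta_p$
  (Theorem~\ref{thm:stream}). The whole proof is Lemma~\ref{lem:weights} and the two estimates that
  follow it.
\end{itemize}
The rest of the paper records by-products, none of which is needed for that proof.
\begin{itemize}
  \item The theorem holds for every real $p\ge2$, and the error can be reduced to $\eps+2p\,\eta_p$.
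  The analysis in~\cite{LZ26} gives $\eps+2(p!)\eta_p$.
  \item The two-round bound of~\cite{LZ26} in the coordinator model follows from the same proof
  (Section~\ref{sec:dist}).
  \item The theorem of~\cite{LZ26} is phrased as a statement about their particular algorithm. Our
  method also proves it in that form (Section~\ref{sec:clique}).
\end{itemize}

\subsection{Related Work}
\label{sec:related}

\head{Frequency Moments on Noiseless Data.}
The estimator that we use and its analysis on noiseless streams are due to Alon, Matias, and
Szegedy~\cite{AMS99}. We repeat that analysis to keep the proof self-contained. For $p>2$, Indyk and
Woodruff~\cite{IW05} later lowered the exponent in the space bound from $1-1/p$ to $1-2/p$. Under
noise, the exponent $1-1/p$ is optimal~\cite[Section~3]{LZ26}.

\head{Statistical Estimations on Noisy Data.}
Distinct elements and distinct sampling with near-duplicates were studied
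in~\cite{CZ16,CZ18,Zhang25}. The closest work is~\cite{LZ26}, which contains the only earlier proof
of the theorem that we know of. That proof compares the ordered $p$-cliques of $G^\sigma$ and
$G^\tau$, and builds an unbiased estimator for the number of the former from $p$ nested samplers. It
bounds the upper tail by an inequality of Feige~\cite{Feige04} and the lower tail by truncating the
estimator, and it combines the two by taking a minimum of averages. Our proof of
Theorem~\ref{thm:stream} uses none of these steps. It does owe two ideas to~\cite{LZ26}: that
$\Delta_i$ counts tuples affected by a mismatch at $i$ (their Lemma~2.5), and that one should bound
the variance of an auxiliary variable defined from the ground truth.

\head{Statistics of Similarity Graphs.}
Subsequent papers~\cite{LVZ26,LZ26b,Zhang26} estimate quantities of $G^\sigma$ itself. The degree
moment $\sum_i\abs{B_i^\sigma}^{p-1}$ is within $\eta_pF_p$ of $F_p$, and~\cite{LZ26b} approximates
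it in two passes. This does not lead to the one-pass theorem, since the same paper shows that for
$p>1$ approximating the degree moment in one pass takes $\Omega(m)$ bits.

\section{The Algorithms}
\label{sec:algo}

\subsection{The Streaming Algorithm}
\label{sec:stream}

\head{Ideas and Technical Overview.}
The AMS estimator picks a random position, counts the $r$ copies of that item from there to the end
of the stream, and reports $m(r^p-(r-1)^p)$. We count similar items in place of copies.

The variance may now be far too large, even if $\eta_p$ is small. For example, let $p=2$, let all
$\tau_i$ be distinct, and let the only mistakes be that $\sigma_1$ is similar to $\gamma m$ other
items, for a small constant $\gamma$. Then $\eta_2=2\gamma$, but one sample has variance
$\Omega(mF_2^2)$.

We therefore do not look at this variance. We imagine a second run, on $\tau$, with the same sampled
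positions. That run is noiseless, so it is concentrated around $F_p$. The gap between the two runs
need not be concentrated at all: the theorem allows an error of $O(\eta_p)F_p$, so a bound of this
order on the expected gap is enough. To get the bound, we read $r^p-(r-1)^p$ as the number of
$p$-tuples of neighbors of the sampled position $i$ whose smallest entry is $i$. We do not ask the
entries to be similar to one another. Hence only mismatches at $i$ can change the count, and these
are what $\Delta_i$ measures.

\head{Algorithm and Analysis.}
Algorithm~\ref{alg:stream} averages $t$ independent samples.

\begin{algorithm}[ht]
  \caption{AMS-with-Similarity}
  \label{alg:stream}
  \DontPrintSemicolon
  \KwIn{a noisy stream $\sigma$ of length $m$, parameter $\eps$}
  \KwOut{an estimate of $F_p$}
  $t\gets\lceil 200\,p\,m^{1-1/p}/\eps^2\rceil$\;
  draw $I_1,\dots,I_t$ from $[m]$ independently and uniformly\;
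  during the pass, for each $s\in[t]$, store $\sigma_{I_s}$ when it arrives and count
  $R_s=\abs{\{j\ge I_s\mid\sigma_j\sim\sigma_{I_s}\}}$\;
  \Return $X=\frac mt\sum_{s\in[t]}\big(R_s^p-(R_s-1)^p\big)$\;
\end{algorithm}

\begin{theorem}
\label{thm:stream}
Let $p$ be a fixed positive integer. On every noisy stream of length $m$, Algorithm~\ref{alg:stream}
makes one pass, uses $O(\eps^{-2}m^{1-1/p})$ words of space, and returns an
$(\eps+200p\,\eta_p,\ 0.01)$-approximation of $F_p$.
\end{theorem}

For $\rho\in\{\sigma,\tau\}$, let $T_i^\rho$ be the set of tuples in $(B_i^\rho)^p$ whose smallest
entry is $i$, and let $w_i^\rho=\abs{T_i^\rho}$. These tuples have all entries at least $i$, but not
all larger than $i$. Thus
\begin{equation}
\label{eq:w}
  w_i^\rho=(r_i^\rho)^p-(r_i^\rho-1)^p,
  \qquad\text{where } r_i^\rho=\abs{\{j\in B_i^\rho\mid j\ge i\}} .
\end{equation}

\begin{lemma}
\label{lem:weights}
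We have \ {\rm(a)} $\sum_{i\in[m]}w_i^\tau=F_p$, and for every $i\in[m]$,
\[
  \text{\rm(b)}\ \ w_i^\tau\le p\,m^{-1/p}F_p,
  \qquad\qquad
  \text{\rm(c)}\ \ \abs{w_i^\sigma-w_i^\tau}\le p\,\Delta_i .
\]
\end{lemma}

\begin{proof}
(a) There are $\sum_uf_u^p$ tuples $(i_1,\dots,i_p)$ with $\tau_{i_1}=\dots=\tau_{i_p}$, and the
sets $T_i^\tau$ partition them by their smallest entry.

(b) A tuple in $T_i^\tau$ is determined by a coordinate that holds $i$ and by its other $p-1$
entries. So $w_i^\tau\le p\abs{B_i^\tau}^{p-1}$. Since $\abs{B_i^\tau}^p\le F_p$ and $m\le F_p$,
\begin{equation}
\label{eq:degree}
  \abs{B_i^\tau}^{p-1}\le F_p^{1-1/p}\le m^{-1/p}F_p .
\end{equation}

(c) A tuple that lies in exactly one of $T_i^\sigma$ and $T_i^\tau$
\begin{equation}
\label{eq:bad}
  \text{contains $i$, and has all its entries in $B_i^\sigma\cup B_i^\tau$ but not all in
  $B_i^\sigma\cap B_i^\tau$.}
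\end{equation}
At most $p\,\Delta_i$ tuples satisfy~\eqref{eq:bad}. Indeed, there are $p$ choices for a coordinate
that holds $i$. As $i$ is in the intersection, the other $p-1$ entries lie in the union but not all
in the intersection, which leaves $\Delta_i$ choices for them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Each sample needs a position, an item and a counter, so the space is $O(t)$ words. By~\eqref{eq:w},
the output and its noiseless counterpart are
\[
  X=\frac mt\sum_{s\in[t]}w^\sigma_{I_s}
  \qquad\text{and}\qquad
  Y=\frac mt\sum_{s\in[t]}w^\tau_{I_s}.
\]
By (a), $\E[Y]=F_p$. By independence, (a) and (b),
\begin{equation}
\label{eq:var}
  \Var[Y]\le\frac mt\sum_{i\in[m]}(w_i^\tau)^2\le\frac{p\,m^{1-1/p}}{t}\,F_p^2
  \le\frac{\eps^2F_p^2}{200}.
\end{equation}
By the triangle inequality and (c),
\begin{equation}
\label{eq:gap}
  \E\abs{X-Y}\le\sum_{i\in[m]}\abs{w_i^\sigma-w_i^\tau}\le p\,\eta_pF_p .
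\end{equation}
By the inequalities of Chebyshev and Markov, each of the events $\abs{Y-F_p}>\eps F_p$ and
$\abs{X-Y}>200p\,\eta_pF_p$ has probability at most $1/200$. If neither occurs, then
$\abs{X-F_p}\le(\eps+200p\,\eta_p)F_p$.
\end{proof}

This completes the proof of the main theorem. We add two refinements.

\begin{remark}[Real exponents]
\label{rem:real}
Theorem~\ref{thm:stream} holds for every real $p\ge2$. Define $w_i^\rho$ by~\eqref{eq:w}, so that
$w_i^\rho=g(r_i^\rho)$ for the increasing function $g(r)=p\int_{r-1}^rx^{p-1}\,dx$. Only
Lemma~\ref{lem:weights} has to be checked again. Part (a) follows from $g(1)+\dots+g(f)=f^p$, and
(b) from $g(r)\le pr^{p-1}$ and~\eqref{eq:degree}. For (c), let $c=\abs{B_i^\sigma\cap B_i^\tau}$
and $h=\abs{B_i^\sigma\cup B_i^\tau}-c$. Let $a\in[1,c]$ be the number of $j\ge i$ in
$B_i^\sigma\cap B_i^\tau$. Both $r_i^\sigma$ and $r_i^\tau$ lie in $[a,a+h]$, so
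\[
  \abs{w_i^\sigma-w_i^\tau}\le g(a+h)-g(a)
  =p\int_{a-1}^{a}\big((x+h)^{p-1}-x^{p-1}\big)\,dx\le p\,\Delta_i .
\]
The last step holds because the integrand is nondecreasing in $x$ and equals $\Delta_i$ at $x=c$.
\end{remark}

\begin{remark}[The coefficient of $\eta_p$]
\label{rem:constant}
Truncating and taking a minimum, as in~\cite{LZ26}, lowers $200p$ to $2p$. Make eight independent
runs with $10t$ samples each, and return the least output. In one run, define $Z\le X$ like $Y$, but
with the weights $\min\{w_i^\sigma,w_i^\tau\}$. By Lemma~\ref{lem:weights}, as
in~\eqref{eq:var} and~\eqref{eq:gap},
\[
  (1-p\,\eta_p)F_p\le\E[Z]\le F_p,\qquad
  \Var[Z]\le\frac{\eps^2F_p^2}{2000},\qquad
  \E[X-Z]\le p\,\eta_pF_p .
\]
Except with probability $\frac8{2000}+2^{-8}<0.01$, every run has $\abs{Z-\E[Z]}\le\eps F_p$ and
some run has $X-Z\le2p\,\eta_pF_p$. The least output, divided by $F_p$, then lies in
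$[1-\eps-p\,\eta_p,\ 1+\eps+2p\,\eta_p]$. The proof in~\cite{LZ26} gives the interval
$[1-\eps-2(p!)\eta_p,\ 1+\eps+\eta_p]$. Its upper end is better than ours, but its two-sided error
is never smaller.
\end{remark}

\subsection{The Distributed Algorithm}
\label{sec:dist}

In the coordinator model the items are split among $k$ sites. A round consists of a message from a
coordinator to each site, followed by the sites' replies. The next theorem is proved in~\cite{LZ26}
for $\eta_p\le0.4$, with error $\eps+O(\eta_p)$. We keep their estimator, which samples degrees.

\begin{theorem}
\label{thm:dist}
For every fixed real $p\ge1$, an $(\eps+200\eta_p,\ 0.01)$-approximation of $F_p$ can be computed in
two rounds with $O(\eps^{-2}km^{1-1/p})$ words of communication.
\end{theorem}

\begin{proof}
The coordinator announces $t=\lceil200\,m^{1-1/p}/\eps^2\rceil$. Site $\kappa$ replies with its
number of items $m_\kappa$ and, if $m_\kappa>0$, with $t$ independent uniform samples of them.
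Independently for each $s\in[t]$, the coordinator picks a site, choosing $\kappa$ with probability
$m_\kappa/m$, and keeps its $s$-th sample. The kept positions $I_1,\dots,I_t$ are independent and
uniform in $[m]$. In the second round, the coordinator sends these $t$ items to all sites, and each
site reports how many of its items are similar to each of them. The output is
$\frac mt\sum_s|B^\sigma_{I_s}|^{p-1}$, and the cost is $O(kt)$ words.

The weights $w_i^\rho=\abs{B_i^\rho}^{p-1}$ satisfy Lemma~\ref{lem:weights} without the leading
factor $p$ in (b) and (c). Part (a) holds because an element of frequency $f$ contributes
$f\cdot f^{p-1}$. Part (b) is~\eqref{eq:degree}. Part (c) holds because $B_i^\sigma$ and $B_i^\tau$
both lie between their intersection and their union. The proof of Theorem~\ref{thm:stream} now
applies with that factor removed.
\end{proof}

\subsection{The Clique-Sampling Algorithm}
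\label{sec:clique}

Finally, we apply the method to the streaming algorithm of~\cite{LZ26}. One of its samples is drawn
as follows. Position $I_1$ is uniform among all $N_1=m$ positions. For $\ell=2,\dots,p$, position
$I_\ell$ is uniform among the $N_\ell\ge1$ positions $j\ge I_{\ell-1}$ in
$B^\sigma_{I_1}\cap\dots\cap B^\sigma_{I_{\ell-1}}$. The value of the sample is
$X=\mu N_1\cdots N_p$, where $\mu\le p!$ is the number of distinct rearrangements of
$(I_1,\dots,I_p)$. This is an estimator of the type introduced by Knuth~\cite{Knuth75}. It is
computed in one pass and $O(1)$ words by $p$ reservoir samplers, each restarted whenever an earlier
one changes its choice. The algorithm returns the least of $100$ averages, each of
$t=10^6(p!)m^{1-1/p}/\eps^2$ independent samples.

\begin{proposition}[{\cite[Theorem~2.1]{LZ26}}]
If $p$ is a fixed positive integer and $\eta_p\le\frac1{3(p!)}$, then this algorithm returns an
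$(\eps+O(\eta_p),\ 0.01)$-approximation of $F_p$.
\end{proposition}

\begin{proof}
Let $\K^\rho$ be the set of $p$-tuples whose entries are pairwise adjacent in $G^\rho$, so that
$\abs{\K^\tau}=F_p$. Each nondecreasing tuple of $\K^\sigma$ is drawn with probability
$1/(N_1\cdots N_p)$, and hence $\E[X]=\abs{\K^\sigma}$. A tuple in exactly one of $\K^\sigma$ and
$\K^\tau$ has entries $i,j$ that are adjacent in exactly one of the graphs, and it
satisfies~\eqref{eq:bad} for this $i$. Therefore $\abs{\E[X]-F_p}\le\sum_ip\,\Delta_i=p\,\eta_pF_p$.

Following~\cite{LZ26}, put $Y=\min\{X,\ p!\,m\,|B^\tau_{I_1}|^{p-1}\}$. Since
$X\le p!\,m\,|B^\sigma_{I_1}|^{p-1}$, we have $0\le X-Y\le p!\,m\,\Delta_{I_1}$. Thus
$\E\abs{X-Y}\le p!\,\eta_pF_p$ and $\abs{\E[Y]-F_p}\le2(p!)\eta_pF_p\le F_p$.
By~\eqref{eq:degree}, $Y\le p!\,m^{1-1/p}F_p$, and so $\E[Y^2]\le2(p!)m^{1-1/p}F_p^2$. For the
averages $\bar X$ and $\bar Y$ of $t$ samples, Chebyshev and Markov give
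\[
  \Pr\big[\abs{\bar Y-\E[Y]}>\eps F_p\big]\le2\cdot10^{-6}
  \qquad\text{and}\qquad
  \Pr\big[\abs{\bar X-\bar Y}>10^5(p!)\eta_pF_p\big]\le10^{-5}.
\]
So with probability at least $0.99$, all $100$ averages are within
$\big(\eps+(10^5+2)(p!)\eta_p\big)F_p$ of $F_p$.
\end{proof}

\section{Concluding Remarks}

The proof uses little about $F_p$. It needs the statistic to be a sum of nonnegative weights, one
for each position, such that no true weight is large, a sampled noisy weight can be computed in one
pass, and the noise moves the weight vector only slightly in $\ell_1$. This may help in choosing an
ambiguity parameter for other statistics.

We have not revisited the lower bounds of~\cite{LZ26} or their three-round protocol for very small
ambiguity, and we do not narrow the gap in $\eps$ between their upper and lower bounds. Our one-pass
argument also does not cover $1<p<2$, where the integrand in Remark~\ref{rem:real} is no longer
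nondecreasing.

\end{document}
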